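\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}

\newcommand{\POp}{\mathsf{P}}
\newcommand{\QOp}{\mathsf{Q}}
\newcommand{\ROp}{\mathsf{R}}
\newcommand{\MOp}{\mathsf{M}}
\newcommand{\DOp}{\mathsf{D}}
\newcommand{\EOp}{\mathsf{E}}
\newcommand{\UOp}{\mathsf{U}}
\newcommand{\Op}{\mathcal{O}\mathit{p}}
\newcommand{\id}{\mathit{id}}
\DeclareMathOperator{\Map}{\mathtt{Map}}
\DeclareMathOperator{\Mor}{\mathtt{Mor}}
\DeclareMathOperator{\Ho}{\mathtt{Ho}}

\begin{document}

\title{The homotopy theory of unitary operads without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fresse, Turchin and Willwacher: the derived mapping spaces between topological operads with $\POp(0)=*$ (unitary operads) are the same in the category of unitary operads and in the category of all operads.
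We regard an operad as a right module over itself, we attach an interval to this module in arity zero, and we take the operations on the new module which fix the free end of the interval.
This construction turns any operad with a weakly contractible term of arity zero into an equivalent unitary operad, and the theorem follows formally.
We use no trees and no explicit resolution. The same proof applies to $k$-truncated operads, for every $k\geq 1$.
\end{abstract}

\maketitle

\section*{Introduction}

We work with symmetric operads in (compactly generated weak Hausdorff) topological spaces, and we write $\Op$ for their category.
An operad $\POp$ is \emph{unitary} when $\POp(0)$ is a single point.
The inclusion $\iota:\Op_*\hookrightarrow\Op$ of the full subcategory of unitary operads has a left adjoint $\tau$, the \emph{unitarization}.
Thus every morphism from an operad $\ROp$ to a unitary operad factors uniquely through the adjunction unit $\pi:\ROp\rightarrow\tau\ROp$.

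We give $\Op$ the projective model structure of~\cite{BergerMoerdijk}, whose weak-equivalences and fibrations are defined arity-wise, so that all objects are fibrant.
On $\Op_*$ we take either the projective structure~\cite{BergerMoerdijk} or the Reedy structure~\cite[\S II.8.4]{FresseBook}.
In both cases the weak-equivalences are the arity-wise ones, and $(\tau,\iota)$ is a Quillen adjunction because $\iota$ preserves weak-equivalences and fibrations.
This paper is devoted to a new proof of the following result of Fresse, Turchin and Willwacher~\cite[Theorem 1]{FTW}:

\begin{thm}\label{thm:main}
For every pair of unitary operads $\POp$ and $\QOp$, the comparison map of derived mapping spaces
\begin{equation*}
\Map^h_{\Op_*}(\POp,\QOp)\rightarrow\Map^h_{\Op}(\iota\POp,\iota\QOp)
\end{equation*}
is a weak-equivalence.
\end{thm}

As in~\cite{FTW}, we first translate this claim into a property of $\tau$.
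We may assume that $\POp$ is cofibrant and that $\QOp$ is fibrant in $\Op_*$.
Pick a simplicial frame $\QOp_\bullet$ of $\QOp$ in $\Op_*$, and a cofibrant resolution $\ROp\xrightarrow{\sim}\iota\POp$ in $\Op$.
The right Quillen functor $\iota$ carries $\QOp_\bullet$ to a simplicial frame of $\iota\QOp$ (see~\cite[\S 5.6]{Hovey}), and the comparison map reads
\begin{equation*}
\Mor_{\Op_*}(\POp,\QOp_\bullet)\rightarrow\Mor_{\Op}(\ROp,\iota\QOp_\bullet)=\Mor_{\Op_*}(\tau\ROp,\QOp_\bullet).
\end{equation*}
It is induced by the morphism $\tau\ROp\rightarrow\POp$ between cofibrant objects of $\Op_*$, so it is enough to show that this morphism is a weak-equivalence.
By the two-out-of-three axiom, Theorem~\ref{thm:main} is therefore a consequence of the next statement:

\begin{thm}\label{thm:unit}
If $\ROp$ is a cofibrant object of $\Op$ and $\ROp(0)$ is weakly contractible, then $\pi:\ROp\rightarrow\tau\ROp$ is a weak-equivalence.
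\end{thm}

The proof of~\cite{FTW} computes $\tau\ROp$ for one particular resolution.
It passes to simplicial operads, multiplies $\POp$ by an extension of the Barratt--Eccles operad, and applies the Boardman--Vogt construction.
It then contracts the resulting spaces of trees by means of a height function, one simplicial degree at a time.
Moerdijk~\cite[\S 13]{Moerdijk} later proved, for coloured simplicial operads, that the homotopy category of unitary operads is equivalent to that of the operads with weakly contractible spaces of constants.
His proof goes through the homotopy theory of closed dendroidal sets and spaces.
Theorem~\ref{thm:unit} can be deduced from these works, and our contribution is the proof.

We never look inside $\ROp$ or $\tau\ROp$. To an operad $\QOp$ with a base point $e\in\QOp(0)$ we associate a natural diagram of operads
\begin{equation}\label{eq:zigzag}
\QOp\xleftarrow{\ \epsilon\ }\DOp_{\QOp}\subset\EOp_{\QOp}\supset\UOp_{\QOp},
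\end{equation}
in which $\UOp_{\QOp}$ is unitary.
Here $\EOp_{\QOp}$ is the endomorphism operad of the right $\QOp$-module obtained by attaching a whisker to $\QOp$ at $e$.
The suboperad $\DOp_{\QOp}$ consists of the operations that descend to $\QOp$ when the whisker is collapsed, and $\UOp_{\QOp}$ consists of those that fix its free end.
We check that~\eqref{eq:zigzag} is a chain of weak-equivalences when $\QOp(0)$ is weakly contractible, and that it is represented by an actual morphism $\QOp\rightarrow\UOp_{\QOp}$ when $\QOp$ is unitary.
Theorem~\ref{thm:unit} then follows from the universal property of $\tau$.

The separate ingredients of this construction are classical.
Whiskers and endomorphism operads of based spaces both appear in May's book~\cite{May}, and the passage to pointed objects is also how Lurie makes an $\infty$-operad unital~\cite[\S 2.3.1]{Lurie}.
For endomorphism operads of right modules, see~\cite{FresseModules,KapranovManin}.
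The operad $\DOp_{\QOp}$ is an instance of the endomorphism operad of a map, which Berger and Moerdijk use to transfer algebra structures~\cite[\S 3]{BergerMoerdijk}.
We prove all the properties of~\eqref{eq:zigzag} that we need.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:unit}.
In arity $n$, our construction only involves the components of $\QOp$ of arity at most $n$.
For this reason it also gives the $k$-truncated version of Theorem~\ref{thm:main}, as we explain in Section~\ref{sec:truncated}.

\section{Proof of the comparison theorem}\label{sec:proof}

We index the components of an operad by finite sets, with $\QOp(n)=\QOp(\underline{n})$ for $\underline{n}=\{1,\dots,n\}$, and we write $\id$ for the operadic unit.
For $p\in\QOp(S)$, we denote by $p\langle q_s\rangle_{s\in S}$ the result of inserting an operation $q_s$ at each input $s$ of $p$ (this is $p$ itself when $S=\varnothing$).
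These total composites are unital and equivariant, and they satisfy the associativity relations
\begin{align}
p\langle q_1,\dots,q_n\rangle\circ_s x & = p\langle q_1,\dots,q_i\circ_s x,\dots,q_n\rangle && \text{for an input $s$ of $q_i$},\label{eq:assoc1}\\
(p\circ_i q)\langle x_1,\dots,x_n\rangle & = p\langle x_1,\dots,q\langle x_i,\dots,x_{i+l-1}\rangle,\dots,x_n\rangle && \text{for $q\in\QOp(l)$}.\label{eq:assoc2}
\end{align}

\subsection{The whiskered module and its endomorphism operad}
Fix an operad $\QOp$ and a point $e\in\QOp(0)$. Let $I=[0,1]$. We set
\begin{equation*}
\MOp(\varnothing)=\QOp(\varnothing)\cup_{e=0}I,\qquad\MOp(T)=\QOp(T)\quad\text{for $T\neq\varnothing$}.
\end{equation*}
The free end of the whisker is the point $1\in I$.
An element $m$ of $\MOp$ which has an input $s$ belongs to $\QOp$, so the composite $m\circ_s x$ is defined for every $x$ in $\QOp$, and it belongs to $\QOp$ too.

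Let $\EOp_{\QOp}(n)$ be the space of families of continuous maps
\begin{equation*}
f:\MOp(T_1)\times\dots\times\MOp(T_n)\rightarrow\MOp(T_1\sqcup\dots\sqcup T_n),
\end{equation*}
natural with respect to bijections of the finite sets $T_i$, such that
\begin{equation}\label{eq:linear}
f(m_1,\dots,m_i\circ_s x,\dots,m_n)=f(m_1,\dots,m_n)\circ_s x
\end{equation}
for all $i$, all $s\in T_i$ and all $x$ in $\QOp$.
We topologize it as a subspace of a product of mapping spaces. In particular, $\EOp_{\QOp}(0)=\MOp(\varnothing)$.
The substitution of functions and the permutation of variables preserve~\eqref{eq:linear}, and they make $\EOp_{\QOp}$ an operad.

For $f\in\EOp_{\QOp}(n)$ and $S\subset\underline{n}$, we define the \emph{component} $f_S:I^{\underline{n}\setminus S}\rightarrow\MOp(S)$ as follows.
The point $f_S(t)$ is the value of $f$ on the tuple which has $\id\in\QOp(\{i\})$ in each place $i\in S$, and $t_i\in I$ in each place $i\notin S$.

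\begin{lemm}\label{lemm:components}
The map $f\mapsto(f_S)_{S\subset\underline{n}}$ is a homeomorphism from $\EOp_{\QOp}(n)$ onto the space of families of continuous maps $f_S:I^{\underline{n}\setminus S}\rightarrow\MOp(S)$ such that
\begin{equation}\label{eq:boundary}
f_S(t)=f_{S\cup\{i\}}\bigl((t_j)_{j\neq i}\bigr)\circ_i e\qquad\text{whenever $i\notin S$ and $t_i=0$}.
\end{equation}
\end{lemm}

\begin{proof}
The space $\MOp(T_1)\times\dots\times\MOp(T_n)$ is the union of the finitely many closed subspaces
\begin{equation*}
X_S=\{(m_1,\dots,m_n) : \text{$m_i$ lies in $\QOp$ for $i\in S$, and in $I$ for $i\notin S$}\}.
\end{equation*}
For $m_i$ in $\QOp$ we have $m_i=\id\circ_i m_i$. Hence~\eqref{eq:linear} implies~\eqref{eq:boundary}, together with the formula
\begin{equation}\label{eq:extension}
f(m_1,\dots,m_n)=f_S\bigl((m_i)_{i\notin S}\bigr)\langle m_i\rangle_{i\in S}\qquad\text{on $X_S$}.
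\end{equation}

Conversely, given a family $(f_S)$ which satisfies~\eqref{eq:boundary}, we define $f$ by~\eqref{eq:extension}.
For a given tuple, the only freedom in the choice of $S$ is whether it contains an index $i$ with $m_i=e=0$, and~\eqref{eq:boundary} shows that this does not affect the value.
The value is jointly continuous in the family and in the tuple, because it is so on each $X_S$, and it is natural in bijections.
Finally, the elements $m_i$ and $m_i\circ_s x$ in~\eqref{eq:linear} both lie in $\QOp$.
We can thus compute both sides of~\eqref{eq:linear} with the same set $S\ni i$, and they agree by~\eqref{eq:assoc1}.
\end{proof}

This lemma makes $\EOp_{\QOp}$ a functor of $(\QOp,e)$.
A morphism $\phi:\QOp\rightarrow\QOp'$ which preserves base points extends to a map $\phi:\MOp\rightarrow\MOp'$ by the identity of $I$.
Let $\phi_*f\in\EOp_{\QOp'}(n)$ be the operation with components $\phi\circ f_S$. By~\eqref{eq:extension}, it satisfies
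\begin{equation}\label{eq:natural}
(\phi_*f)(\phi m_1,\dots,\phi m_n)=\phi f(m_1,\dots,m_n).
\end{equation}
This relation characterizes $\phi_*f$, since it prescribes its components.
It follows that $\phi_*$ preserves composites, permutations and the unit, and so is a morphism of operads.

\subsection{The two suboperads}
For $u\in I$, let $h_u:\MOp\rightarrow\MOp$ be the identity on $\QOp$ and the multiplication by $u$ on $I$.
These maps form a path in $\EOp_{\QOp}(1)$, from the retraction $\rho=h_0$ of $\MOp$ onto $\QOp$ to the identity $h_1$, and we have $\rho h_u=\rho$.
We define maps of spaces $\epsilon:\EOp_{\QOp}(n)\rightarrow\QOp(n)$ and $\sigma:\QOp(n)\rightarrow\EOp_{\QOp}(n)$ by
\begin{equation*}
\epsilon(f)=\rho f(\id,\dots,\id),\qquad\sigma(q)(m_1,\dots,m_n)=q\langle\rho m_1,\dots,\rho m_n\rangle.
\end{equation*}
The family $\sigma(q)$ satisfies~\eqref{eq:linear} by~\eqref{eq:assoc1}, and $\epsilon\sigma(q)=q$. We now set
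\begin{align*}
\DOp_{\QOp}(n) & =\{f\in\EOp_{\QOp}(n) : \text{$\rho\circ f=\sigma(q)$ for some $q\in\QOp(n)$}\},\\
\UOp_{\QOp}(n) & =\{f\in\EOp_{\QOp}(n) : f(1,\dots,1)=1\}.
\end{align*}
In the first line we necessarily have $q=\epsilon(f)$.
If $\rho\circ f=\sigma(p)$ and $\rho\circ g=\sigma(q)$, then $\rho\circ(f\circ_i g)=\sigma(p\circ_i q)$ by~\eqref{eq:assoc2}, and the same holds for permutations and the unit.
So $\DOp_{\QOp}$ is a suboperad, and $\epsilon:\DOp_{\QOp}\rightarrow\QOp$ is a morphism of operads.
The collection $\UOp_{\QOp}$ is plainly a suboperad as well, and it is unitary, since $\UOp_{\QOp}(0)=\{1\}$.

This defines the diagram~\eqref{eq:zigzag}.
It is natural in $(\QOp,e)$, because $\phi(1)=1$ and because~\eqref{eq:natural} gives $\phi_*\rho=\rho$, $\phi_*\sigma(q)=\sigma(\phi q)$ and $\epsilon(\phi_*f)=\phi\epsilon(f)$.

\begin{lemm}\label{lemm:descend}
The morphisms $\QOp\leftarrow\DOp_{\QOp}\subset\EOp_{\QOp}$ are weak-equivalences.
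\end{lemm}

\begin{proof}
Consider the homotopy $H_u(f)=h_u\circ f\circ(h_u\times\dots\times h_u)$ on $\EOp_{\QOp}(n)$.
We have $H_1(f)=f$, and $H_0(f)=\sigma\epsilon(f)$ by the case $S=\underline{n}$ of~\eqref{eq:extension}.
Since $\rho h_u=\rho$, this homotopy preserves the subspace $\DOp_{\QOp}(n)$, which contains the image of $\sigma$.
So $\sigma$ is a homotopy inverse both of $\epsilon:\EOp_{\QOp}(n)\rightarrow\QOp(n)$ and of its restriction to $\DOp_{\QOp}(n)$.
The inclusion is then a homotopy equivalence too.
\end{proof}

\begin{lemm}\label{lemm:fibration}
If $\QOp(0)$ is weakly contractible, then the inclusion $\UOp_{\QOp}\subset\EOp_{\QOp}$ is a weak-equivalence.
\end{lemm}

\begin{proof}
Let $v=(1,\dots,1)\in I^n$. The space $\UOp_{\QOp}(n)$ is the fiber over $1$ of the map
\begin{equation*}
\EOp_{\QOp}(n)\rightarrow\MOp(\varnothing),\qquad f\mapsto f_{\varnothing}(v),
\end{equation*}
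whose target retracts by deformation onto $\QOp(0)$ and is therefore weakly contractible. It suffices to show that this map is a fibration.

The relations~\eqref{eq:boundary} only involve the values of $f_{\varnothing}$ on the union $B\subset I^n$ of the faces $\{t_i=0\}$, and $v\notin B$.
Form the wedge $I^n\vee I$ by gluing $v$ to $0$.
The homotopy extension property of the CW pair $(I^n,B\sqcup\{v\})$ provides a homotopy $\kappa_u:I^n\rightarrow I^n\vee I$ which starts at the inclusion, is stationary on $B$, and satisfies $\kappa_u(v)=u\in I$.
Given $f\in\EOp_{\QOp}(n)$ and a path $\gamma$ in $\MOp(\varnothing)$ with origin $f_{\varnothing}(v)$, we set
\begin{equation*}
f^u_{\varnothing}=(f_{\varnothing}\vee\gamma)\circ\kappa_u,\qquad f^u_S=f_S\quad\text{for $S\neq\varnothing$}.
\end{equation*}
By Lemma~\ref{lemm:components}, this defines a path $f^u$ in $\EOp_{\QOp}(n)$. It starts at $f$, lifts $\gamma$, and depends continuously on $(f,\gamma)$, as required.
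\end{proof}

\begin{lemm}\label{lemm:section}
If $\QOp$ is unitary, then there is a morphism of operads $\eta:\QOp\rightarrow\DOp_{\QOp}\cap\UOp_{\QOp}$ such that $\epsilon\eta$ is the identity.
\end{lemm}

\begin{proof}
In this case $\MOp(\varnothing)=I$. Let $\lambda:\MOp\rightarrow I$ be zero on $\QOp$ and the identity on $I$.
The map $(\rho,\lambda)$ identifies $\MOp(T)$ with $\QOp(T)\times I$ when $T=\varnothing$, and with $\QOp(T)\times\{0\}$ otherwise.
In these coordinates, we put
\begin{equation*}
\eta(q)(m_1,\dots,m_n)=\bigl(q\langle\rho m_1,\dots,\rho m_n\rangle,\ \lambda(m_1)\cdots\lambda(m_n)\bigr),
\end{equation*}
where the empty product is $1$.
This is a point of $\MOp$, because the product vanishes as soon as one $m_i$ lies in $\QOp$.
For the same reason, both sides of~\eqref{eq:linear} have second coordinate $0$, while their first coordinates agree by~\eqref{eq:assoc1}.
The map $\eta$ is a morphism of operads by~\eqref{eq:assoc2} and because $I$ is a commutative monoid under multiplication.
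By construction, $\rho\circ\eta(q)=\sigma(q)$ and $\eta(q)(1,\dots,1)=1$.
\end{proof}

To conclude, we use three basic facts on model categories~\cite[Corollary 1.2.6 and Theorem 1.2.10]{Hovey}.
A morphism is a weak-equivalence exactly when it is invertible in the homotopy category.
Every map in the homotopy category from a cofibrant object to a fibrant object is represented by a morphism.
Two such representatives are related by a right homotopy, in any prescribed path object.

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
When $\QOp(0)$ is weakly contractible, Lemmas~\ref{lemm:descend} and~\ref{lemm:fibration} show that~\eqref{eq:zigzag} defines an isomorphism $\theta_{\QOp}:\QOp\rightarrow\UOp_{\QOp}$ in $\Ho(\Op)$, natural in $(\QOp,e)$.
When $\QOp$ is unitary, Lemma~\ref{lemm:section} shows that $\theta_{\QOp}$ is represented by $\eta:\QOp\rightarrow\UOp_{\QOp}$, which is thus a weak-equivalence.

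Choose any base point in $\ROp(0)$. The morphism $\pi$ preserves base points, since $\tau\ROp$ is unitary.
As $\ROp$ is cofibrant, $\theta_{\ROp}$ is represented by a weak-equivalence $\ROp\rightarrow\UOp_{\ROp}$.
The target is unitary, so this weak-equivalence has the form $\beta\pi$, and we obtain morphisms
\begin{equation*}
\ROp\xrightarrow{\ \pi\ }\tau\ROp\xrightarrow{\ \beta\ }\UOp_{\ROp}\xrightarrow{\ \pi_*\ }\UOp_{\tau\ROp}.
\end{equation*}
By the naturality of $\theta$, the morphisms $\pi_*\beta\pi$ and $\eta\pi$ agree in $\Ho(\Op)$.
They are therefore the ends of a homotopy $\ROp\rightarrow(\UOp_{\tau\ROp})^I$, where we use the path object formed by the arity-wise path spaces.
This path object is again unitary, so the homotopy factors through $\tau\ROp$.
By the uniqueness of factorizations through $\pi$, we get a homotopy between $\pi_*\beta$ and $\eta$. Hence $\pi_*\beta$ is a weak-equivalence.

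Now $\beta\pi$ and $\pi_*\beta$ are both invertible in $\Ho(\Op)$.
So $\beta$ has a right inverse and a left inverse there, and is invertible. It follows that $\pi$ is invertible too, which means that it is a weak-equivalence.
\end{proof}

By the reduction given in the introduction, this also proves Theorem~\ref{thm:main}.\qed

\subsection{Remark}
Without the whisker, the definition of $\UOp_{\QOp}$ would return the suboperad of the elements $q$ of $\QOp$ such that $q\langle e,\dots,e\rangle=e$.
This operad is unitary, but its components are fibers of maps $\QOp(n)\rightarrow\QOp(0)$ which need not be fibrations.
The whisker replaces these fibers by homotopy fibers, while keeping the composition strictly associative.
For instance, a point of $\UOp_{\QOp}(1)$ is an element $q\in\QOp(1)$ together with a path in $\MOp(\varnothing)$ from $q\circ_1 e$ to $1$.

\subsection{Remark}
Lemmas~\ref{lemm:descend} and~\ref{lemm:fibration} also determine the essential image of $\iota:\Ho(\Op_*)\rightarrow\Ho(\Op)$.
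It consists of the operads $\QOp$ such that $\QOp(0)$ is weakly contractible, and $\UOp_{\QOp}$ is an explicit unitary model of such an operad.
We thus recover the one-colour topological form of the equivalence of~\cite[\S 13]{Moerdijk}.

\section{The extension to $k$-truncated operads}\label{sec:truncated}

\setcounter{thm}{0}
\renewcommand{\thethm}{\arabic{thm}'}

Fix $k\geq 1$. A \emph{$k$-truncated operad} has components $\QOp(n)$ for $n\leq k$ only.
The composite $p\circ_i q$ is given when $p$, $q$ and the result have arity at most $k$, and the operad axioms are imposed whenever all their terms are defined.
We write $\Op^{\leq k}$ and $\Op_*^{\leq k}$ for the categories of $k$-truncated operads and of unitary $k$-truncated operads.
Their model structures and the Quillen adjunction $(\tau,\iota)$ are defined as in the untruncated case (see~\cite[\S 2]{FTW}).
The following statement is~\cite[Theorem 1']{FTW}:

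\begin{thm}\label{thm:main:truncated}
For every pair of unitary $k$-truncated operads $\POp$ and $\QOp$, the comparison map
\begin{equation*}
\Map^h_{\Op_*^{\leq k}}(\POp,\QOp)\rightarrow\Map^h_{\Op^{\leq k}}(\iota\POp,\iota\QOp)
\end{equation*}
is a weak-equivalence.
\end{thm}

The adjunction argument of the introduction reduces it to:

\begin{thm}\label{thm:unit:truncated}
If $\ROp$ is a cofibrant object of $\Op^{\leq k}$ and $\ROp(0)$ is weakly contractible, then $\pi:\ROp\rightarrow\tau\ROp$ is a weak-equivalence.
\end{thm}

\begin{proof}
We check that the formulas of Section~\ref{sec:proof} make sense within the arity bound.

Consider a total composite $p\langle q_1,\dots,q_n\rangle$ in which $n$ and the sum of the arities of the $q_i$ are at most $k$.
Call an order of insertion of the $q_i$ \emph{admissible} if all intermediate arities are at most $k$.
Every order that starts with all the $q_i$ of arity zero is admissible, and these orders give the same result, by the axiom that exchanges two parallel insertions.
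Moving an insertion of arity zero one step earlier preserves admissibility and, by the same axiom, the result.
So all admissible orders give the same element, which defines $p\langle q_1,\dots,q_n\rangle$.
Relation~\eqref{eq:assoc1} holds whenever both sides are defined: the operation $q_i$ has positive arity, so we can insert it last and apply the axiom $(p'\circ_i q_i)\circ_s x=p'\circ_i(q_i\circ_s x)$.
Relation~\eqref{eq:assoc2} follows by writing $p\circ_i q=p\langle\id,\dots,q,\dots,\id\rangle$ and by using~\eqref{eq:assoc1} to insert the $x_j$ one at a time, those of arity zero first.

We now define $\MOp(T)$ for $|T|\leq k$, and $\EOp_{\QOp}(n)$ for $n\leq k$, as before.
An operation $f$ is given on the tuples with $|T_1|+\dots+|T_n|\leq k$, and~\eqref{eq:linear} is imposed when both of its tuples obey this bound.
Applying an operation to part of a tuple does not change the total arity, so substitution makes $\EOp_{\QOp}$ a $k$-truncated operad.
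All the components $f_S$ are defined, because $|S|\leq n\leq k$.
Formula~\eqref{eq:extension} follows from~\eqref{eq:linear} by inserting the $m_i$ in an admissible order.

Every total composite in the rest of Section~\ref{sec:proof} has the form just considered.
The construction of~\eqref{eq:zigzag}, the proofs of Lemmas~\ref{lemm:components}--\ref{lemm:section} and the proof of Theorem~\ref{thm:unit} therefore apply word for word in $\Op^{\leq k}$.
\end{proof}

Theorem~\ref{thm:main:truncated} follows.\qed

\begin{thebibliography}{9}

\bibitem{BergerMoerdijk}
C.~Berger and I.~Moerdijk.
Axiomatic homotopy theory for operads.
\emph{Comment. Math. Helv.} 78 (2003), 805--831.

\bibitem{FresseModules}
B.~Fresse.
\emph{Modules over operads and functors}.
Lecture Notes in Mathematics 1967, Springer, 2009.

\bibitem{FresseBook}
B.~Fresse.
\emph{Homotopy of operads and Grothendieck--Teichm\"uller groups}, Parts 1 and 2.
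Mathematical Surveys and Monographs 217, American Mathematical Society, 2017.

\bibitem{FTW}
B.~Fresse, V.~Turchin and T.~Willwacher.
The homotopy theory of operad subcategories.
\emph{J. Homotopy Relat. Struct.} 13 (2018). arXiv:1703.06093.

\bibitem{Hovey}
M.~Hovey.
\emph{Model categories}.
Mathematical Surveys and Monographs 63, American Mathematical Society, 1999.

\bibitem{KapranovManin}
M.~Kapranov and Yu.~Manin.
Modules and Morita theorem for operads.
\emph{Amer. J. Math.} 123 (2001), 811--838.

\bibitem{Lurie}
J.~Lurie.
\emph{Higher algebra}.
Book manuscript, 2017.

\bibitem{May}
J.~P.~May.
\emph{The geometry of iterated loop spaces}.
Lecture Notes in Mathematics 271, Springer, 1972.

\bibitem{Moerdijk}
I.~Moerdijk.
Closed dendroidal sets and unital operads.
arXiv:1811.05926, 2018.

\end{thebibliography}

\end{document}
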